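# The functional Itô formula without moduli of continuity, for all semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oberhauser proved the functional Itô formula under all continuous semimartingale laws. He assumed that the functional and its three Dupire derivatives converge along step approximations, and that both vertical derivatives have uniform moduli of continuity. We remove the moduli by a gliding hump argument over the non-dominated family of laws. We then prove the formula for semimartingales with jumps, without assuming that any derivative converges. Counterexamples show that the remaining approximation hypotheses cannot be dropped, and that the laws dominated by Wiener measure do not suffice.

## 1. Introduction

Let $F$ be a causal functional with horizontal derivative $a$, vertical gradient $b$ and vertical Hessian $c$. The functional Itô formula for a semimartingale $X$ reads

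$$
\begin{aligned}
F_t(X)=F_0(X)&+\int_0^t a_s(X)\,ds+\int_0^t H_s\cdot dX_s+\frac12\int_0^t c_s(X):d[X]^c_s\\
&+\sum_{0<s\le t}\big(\Delta F_s(X)-H_s\cdot\Delta X_s\big),
\end{aligned}\tag{1}
$$

where $H_s$ is the vertical gradient just before time $s$.

**Known results.** Dupire [7], Cont and Fournié [5], and Levental, Schroder and Sinha [11] proved (1) under continuity assumptions in the uniform norm. The last two include jumps. These assumptions exclude functionals such as the Lévy area.

Oberhauser [12] replaced them by conditions on step approximations $Y^n$. He proved (1) for continuous $X$ under the following hypotheses. The first two are required for every continuous semimartingale $Y$ and every sequence of partitions with vanishing mesh. Here "ucp" means uniformly on compacts in probability.

- **(O1)** $F(Y)$ is continuous, and the left limits satisfy $F_-(Y^n)\to F_-(Y)$ ucp.
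- **(O2)** For $G=a,b,c$, the process $G(Y)$ is càdlàg or càglàd, and $G_-(Y^n)\to G_-(Y)$ ucp.
- **(O3)** $b$ and $c$ have vertical and horizontal moduli of continuity, uniformly on bounded sets of paths.

Later extensions also assume convergence or continuity of the derivatives, together with uniform control. Chiu and Cont [4] obtain a pathwise formula with jumps from pathwise convergence along step approximations, local boundedness and a vertical modulus. Cuchiero, Guo and Primavera [6] assume continuity in rough path metrics. The first-order formulas of [2, 3] need continuity of $F$ and $b$ in the uniform norm and an additional orthogonality condition. The recent paper [8] works with continuous, boundedness-preserving derivatives.

**What is new.**

- **Theorem A** gives (1) for continuous semimartingales with no modulus of continuity. It strictly contains Oberhauser's theorem (Section 7).
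- **Theorem B** gives (1) for semimartingales with jumps, a case left aside in [12]. Only $F$ is assumed to converge, now along all semimartingales. Both (O2) and (O3) are replaced by an Aldous-type oscillation condition on $a(Y^n)$ and $c(Y^n)$. Nothing is assumed about $b(Y^n)$.
- **Theorem C** identifies the continuous martingale part of $F(X)$ with no continuity or oscillation assumption on any derivative.

The pathwise results of [4, 5, 6] also cover paths that do not come from semimartingales, and we do not claim to contain them.

We use Dupire's splitting of increments into horizontal and vertical parts. The main new tool is Lemma 1, which adapts the classical gliding hump proof of the uniform boundedness principle. It gives uniform estimates only just to the right of a stopping time. Section 4 shows that this is enough.

## 2. Setting and results

Fix a filtered probability space satisfying the usual conditions, and an $\mathbb R^d$-valued semimartingale $X$ on it. For a càdlàg path $x$, put $\Delta x_0=0$ and

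$$
x_{\wedge t}=x(\cdot\wedge t),\qquad x\oplus_t y=x_{\wedge t}+y1_{[t,\infty)},\qquad x_{\wedge t-}=x\oplus_t(-\Delta x_t).
$$

A *step path* is piecewise constant with finitely many jumps on compacts. A function is *regulated* if it has left and right limits everywhere.

Fix one increasing sequence of partitions $\pi_n=\{0=t_0<t_1<\cdots\}$ of $[0,\infty)$ with mesh $|\pi_n|\to0$. We suppress $n$ in $t_k$. Let $\Pi=\bigcup_n\pi_n$, let $x^n=x(t_k)$ on $[t_k,t_{k+1})$, and let $\xi_k=X_{t_k}-X_{t_{k-1}}$.

A *functional* is a map $G$ with values in a Euclidean space such that $G_t(x)=G_t(x_{\wedge t})$. As in [12], we assume that $G(Y)$ and $G(Y^n)$ are measurable processes adapted to the augmented filtration of $Y$. This is assumed for each semimartingale $Y$, and only for continuous ones in Theorem A. It holds whenever $G$ is Borel.

Throughout, $F,a,b,c$ are functionals satisfying:

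**(D)** For every step path $x$ and every $t$, the map $y\mapsto F_t(x\oplus_ty)$ is $C^2$, with gradient $b_t(x\oplus_ty)$ and Hessian $c_t(x\oplus_ty)$. Moreover, $F_u(x_{\wedge t})-F_t(x)=\int_t^u a_s(x_{\wedge t})\,ds$ for $u\ge t$.

Let $\lceil t\rceil_n=\min(\pi_n\cap[t,\infty))$, and define the window

$$
W_n(\tau,\delta)=(\lceil\tau\rceil_n,\ \tau+\delta].
$$

Thus $t_k\in W_n(\tau,\delta)$ exactly when $[t_{k-1},t_k]\subset[\tau,\tau+\delta]$. Random variables $\zeta_{n,\delta}\ge0$ are *negligible* if $\lim_{\delta\downarrow0}\limsup_nP(\zeta_{n,\delta}>\eta)=0$ for every $\eta>0$. Empty suprema are $0$.

**Definition.** Let $Y$ be a semimartingale. Each condition below is required for every bounded stopping time $\tau$, with $s,t$ ranging over $W_n(\tau,\delta)$. A functional $G$ is

- *bounded along $Y$* if $\lim_{\delta\downarrow0}\limsup_nP(\sup_t|G_t(Y^n)|>1/\delta)=0$;
- *equicontinuous along $Y$* if $\sup_{s,t}|G_t(Y^n)-G_s(Y^n)|$ is negligible;
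- *stable along $Y$* if $G(Y)$ is a.s. regulated and $\sup_t|G_t(Y^n)-G_{\tau+}(Y)|$ is negligible.

Stability implies the other two properties. It is an analogue in probability of the right-continuity used in [4]. It holds whenever $G(Y)$ is regulated and $G(Y^n)$ converges ucp to $G(Y)$, $G_-(Y)$ or $G_+(Y)$.

Let $\mathcal V(X)$ be the set of processes $X+V$, where $V$ is adapted, càdlàg and of finite variation, and is continuous if $X$ is.

**Theorem A.** *Let $X$ be continuous. Suppose that*

1. *$F(X)$ is continuous, and $F_t(X^n)\to F_t(X)$ in probability for each $t\in\Pi$;*
2. *$a,b,c$ are stable along $X$;*
3. *$c$ is equicontinuous along every $Y\in\mathcal V(X)$.*

*Then $F(X)$ is a semimartingale and (1) holds with $H_t=b_{t-}(X)$.*

In particular, suppose that along every continuous semimartingale $Y$ the process $F(Y)$ is continuous, the derivatives are regulated, and $G(Y^n)\to G(Y)$ ucp for $G=F,a,b,c$. Then (1) holds for all continuous semimartingales, with no further assumption.

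The next two theorems allow jumps and use the following hypothesis.

**(S)** For every semimartingale $Y$, the process $F(Y)$ is càdlàg and $F$ is stable along $Y$. For all $(t,x)$, the map $y\mapsto F_t(x\oplus_ty)$ is differentiable at $0$ with gradient $b_t(x)$. The process $H_t=b_t(X_{\wedge t-})$ is predictable and locally bounded.

We say that $a,c$ are *the derivatives of $F$ along $X$* if both of the following hold:

- a.s., for all $t$, the map $y\mapsto F_t(X\oplus_ty)$ is twice differentiable at $0$ with Hessian $c_t(X)$;
- for each $t$, a.s., $u\mapsto F_u(X_{\wedge t})$ has right derivative $a_t(X)$ at $t$.

**Theorem B.** *Assume (S), and let $a$ and $c$ be equicontinuous along every semimartingale. Suppose that $a,c$ are the derivatives of $F$ along $X$, and that $a(X),c(X)$ are regulated. Then $a$ and $c$ are stable along $X$. If the series in (1) converges absolutely a.s., then $F(X)$ is a semimartingale and (1) holds.*

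**Theorem C.** *Assume (S), and let $a$ and $c$ be bounded along every semimartingale. If $F(X)$ is a semimartingale, its continuous martingale part is $\int H\cdot dX^c$. In particular, if $X$ and $F(X)$ are continuous local martingales, then $F(X)=F_0(X)+\int H\cdot dX$.*

## 3. A uniformity principle

For a functional $G$, put

$$
G^n_k(y)=G_{t_k}\big((X^n)_{\wedge t_{k-1}}\oplus_{t_k}y\big).
$$

Then $G^n_k(\xi_k)=G_{t_k}(X^n)$. So a hypothesis on $G(X^n)$ controls $G^n_k$ at one point only, whereas Taylor's formula needs a whole segment. This is the gap that moduli of continuity normally fill.

Let $m_n(\tau)$ be the midpoint of the cell of $\pi_n$ starting at $\lceil\tau\rceil_n$, and put $\bar G^n(\tau)=G_{m_n(\tau)}(X^n)$. If $G(X)$ is regulated, then $G$ is stable along $X$ if and only if it is equicontinuous along $X$ and

$$
\bar G^n(\tau)\to G_{\tau+}(X)\quad\text{in probability, for every bounded stopping time }\tau.\tag{2}
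$$

Both $G^n_k(y)$ and $\bar G^n(\tau)1_{\{\tau\le t_{k-1}\}}$ are $\mathcal F_{t_{k-1}}$-measurable. To see this, apply the measurability convention to $X$ stopped at a grid point, plus a deterministic piecewise linear path. Finally, put

$$
I_n(\tau,\delta)=\{(k,y):t_k\in W_n(\tau,\delta),\ |y|\le\delta\}.
$$

**Lemma 1.** *Suppose that $y\mapsto G_t(x\oplus_ty)$ is continuous for all $t$ and all step paths $x$. Let $\tau$ be a bounded stopping time.*

*(a) If $G$ is equicontinuous along every $Y\in\mathcal V(X)$, then $\sup_{I_n(\tau,\delta)}|G^n_k(y)-\bar G^n(\tau)|$ is negligible.*

*(b) If $G$ is bounded along every $Y\in\mathcal V(X)$, then*

$$
\lim_{\delta\downarrow0}\limsup_nP\Big(\sup_{I_n(\tau,\delta)}|G^n_k(y)|>1/\delta\Big)=0.\tag{3}
$$

**Proof.** Suppose (a) fails. The supremum increases with $\delta$. Hence there are $\eta,p>0$ such that, for every $\delta>0$, the event

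$$
B=\{|G^n_k(y)-\bar G^n(\tau)|>\eta\text{ for some }(k,y)\in I_n(\tau,\delta)\}
$$

has probability greater than $p$ for infinitely many $n$.

*Step 1: one hump.* Fix such a pair $(\delta,n)$. By continuity, we may restrict $y$ to a fixed sequence dense in the ball $\{|y|\le\delta\}$. On $B$, let $K$ be the least index $k$ witnessing $B$, and let $y^*$ be the first witness for this index.

Since $\tau$ is bounded, $K$ takes finitely many values. The event $B\cap\{K=k\}$ and the value of $y^*$ on it are $\mathcal F_{t_{k-1}}$-measurable.

Take $\varepsilon\in(0,\delta)$ smaller than half the length of each cell adjacent to a possible value of $t_K$. Set $V=0$ off $B$. On $B$, put $z=X_{t_{K-1}}+y^*$ and

$$
V_t=\begin{cases}(z-X_{t_K-\varepsilon})\,(1-|t-t_K|/\varepsilon)^+&\text{if $X$ is a continuous process},\\ (z-X_{t_K})\,1_{[t_K,t_K+\varepsilon)}(t)&\text{otherwise}.\end{cases}
$$

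The process $V$ is adapted. It vanishes outside $[\tau+\varepsilon,\tau+2\delta]$ and at every point of $\pi_n$ other than $t_K$. Its total variation is at most

$$
w(\delta):=2\delta+2\sup_{s,t\in[\tau,\tau+\delta]}|X_t-X_s|.
$$

By right-continuity, $w(\delta)\to0$ a.s. as $\delta\downarrow0$.

On $B$ we have $G_{m_n(\tau)}((X+V)^n)=\bar G^n(\tau)$. The value $G_{t_K}((X+V)^n)$ equals $G^n_K(y^*+X_{t_K}-X_{t_K-\varepsilon})$ in the first case and $G^n_K(y^*)$ in the second. In both cases it tends to $G^n_K(y^*)$ as $\varepsilon\downarrow0$. We can therefore fix $\varepsilon$ so that

$$
P\Big(\sup_{s,t\in W_n(\tau,\delta)}\big|G_t((X+V)^n)-G_s((X+V)^n)\big|>\eta\Big)>p.\tag{4}
$$

*Step 2: infinitely many humps.* Choose $\delta_j\downarrow0$ and $n_j\uparrow\infty$ recursively, with $\varepsilon_j,V^j$ given by Step 1, so that

$$
P\big(w(\delta_j)>2^{-j}\big)\le2^{-j},\qquad \delta_{j+1}<\varepsilon_j,\qquad P\big(\pi_{n_j}\cap(\tau,\tau+2\delta_{j+1}]\ne\emptyset\big)<p/2.
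$$

The last condition can be met because the first point of $\pi_{n_j}$ strictly after $\tau$ is at positive distance from $\tau$. By Borel–Cantelli, $\sum_jV^j$ converges a.s. in total variation. Hence $Y=X+\sum_jV^j$ belongs to $\mathcal V(X)$.

Fix $j$. For $i<j$, the hump $V^i$ vanishes on $[0,\tau+\delta_j]$. For $i>j$, it vanishes outside $(\tau,\tau+2\delta_{j+1}]$. So outside an event of probability less than $p/2$, all humps with $i>j$ vanish on $\pi_{n_j}$, and then

$$
Y^{n_j}=(X+V^j)^{n_j}\quad\text{on }[0,\tau+\delta_j].
$$

By causality and (4), the oscillation of $G(Y^{n_j})$ on $W_{n_j}(\tau,\delta_j)$ exceeds $\eta$ with probability greater than $p/2$, for every $j$. This contradicts equicontinuity along $Y$.

For (b), define $B$ by the inequality $|G^n_k(y)|>1/\delta$. This event also increases with $\delta$. The same construction gives $Y\in\mathcal V(X)$ such that, for every $j$, the supremum of $|G(Y^{n_j})|$ on $W_{n_j}(\tau,\delta_j)$ exceeds $1/\delta_j$ with probability greater than $p/2$. This contradicts boundedness along $Y$. ∎

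## 4. From local estimates to the formula

We first record a standard convergence criterion.

**Lemma 2.** *Let $K^n$ be predictable and dominated by one locally bounded predictable process. Suppose that $\int_0^T(|K^n|\wedge1)\,dC\to0$ in probability, for every $T$ and every adapted increasing càdlàg $C$ with $C_0=0$. If $X$ is continuous, continuous $C$ suffice. Then $\int K^n\cdot dX\to0$ ucp.*

**Proof.** Write $X=X_0+M+A$, with $M$ a locally square-integrable martingale and $A$ of finite variation, both continuous if $X$ is. Take $C=\operatorname{tr}[M]+\operatorname{Var}(A)$. By stopping, we may assume that the $K^n$ are uniformly bounded and $E\operatorname{tr}[M]_T<\infty$. Then $\int_0^T|K^n|\,d\operatorname{Var}(A)\to0$ in probability. Also $E\int_0^T|K^n|^2\,d\operatorname{tr}[M]\to0$ by dominated convergence. Doob's inequality finishes the proof. ∎

Define the locally bounded predictable process $H^n$ by $H^n_0=0$ and $H^n_t=b^n_k(0)$ for $t\in(t_{k-1},t_k]$. For the rest of this section, $H$ is predictable and locally bounded, and we assume two conditions.

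**(F)** $F(X)$ is càdlàg, and $F_t(X^n)\to F_t(X)$ in probability for $t\in\Pi$.

**(G)** For every bounded stopping time $\tau$ and every $p>0$, there are $\delta>0$ and locally bounded predictable processes $K^n$ with $\int K^n\cdot dX\to0$ ucp, such that the following holds. For all large $n$, with probability at least $1-p$, we have $K^n=H^n-H$ on every cell $(t_{k-1},t_k]$ with $t_k\in W_n(\tau,\delta)$.

Put $U=F(X)-\int H\cdot dX$ and $Q_t=t+\operatorname{tr}[X]_t$, where $[X]_0=0$.

**Lemma 3.** *Let $\tau$ be a bounded stopping time, $\alpha$ a random variable, $\Gamma$ a random matrix, and $\lambda,r,p>0$. Suppose that for all large $n$, with probability at least $1-p$,*

$$
\sup_{u\in W_n(\tau,r)}|a_u(X^n)-\alpha|\le\lambda\quad\text{and}\quad\sup_{I_n(\tau,r)}|c^n_k(y)-\Gamma|\le\lambda.\tag{5}
$$

*Then with probability at least $1-p$ there is $\delta>0$ such that, for all $\tau\le s<t<\tau+\delta$,*

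$$
\Big|U_t-U_s-\alpha(t-s)-\tfrac12\Gamma:([X]_t-[X]_s)\Big|\le\lambda(Q_t-Q_s).\tag{6}
$$

**Proof.** Let $p'>0$, and take $\delta$ and $K^n$ from (G) for $p'$. Decrease $\delta$ so that $\delta\le r$ and, with probability at least $1-p'$, the oscillation of $X$ on $[\tau,\tau+\delta]$ is at most $r$. Let $E_n$ be the intersection of this event, the event in (G) and the event (5). Then $P(E_n)\ge1-p-2p'$ for large $n$.

By (D),

$$
F_{t_k}(X^n)-F_{t_{k-1}}(X^n)=\int_{t_{k-1}}^{t_k}a_u(X^n)\,du+F^n_k(\xi_k)-F^n_k(0).
$$

Let $s<t$ belong to $\pi_n$. On $E_n\cap\{\tau<s<t<\tau+\delta\}$, apply Taylor's formula and sum over the cells in $[s,t]$. This gives

$$
\begin{aligned}
\Big|F_t(X^n)-F_s(X^n)-\int_s^t(H+K^n)\cdot dX&-\alpha(t-s)-\tfrac12\sum_k\xi_k^\top\Gamma\xi_k\Big|\\
&\le\lambda\Big(t-s+\sum_k|\xi_k|^2\Big).
\end{aligned}
$$

Here we used that stochastic integrals agree a.s. on any event where their integrands agree [13, Chapter IV].

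Pass to a subsequence along which, a.s. and for all $s<t$ in $\Pi$,

$$
F_s(X^n)\to F_s(X),\qquad \int_s^tK^n\cdot dX\to0,\qquad \sum_k\xi_k\xi_k^\top\to[X]_t-[X]_s.
$$

With probability at least $1-p-2p'$, infinitely many $E_n$ in this subsequence occur. On that event, pass to the limit through those indices. This proves (6) for $s,t\in\Pi\cap(\tau,\tau+\delta)$, and right-continuity extends it to all $s,t\in[\tau,\tau+\delta)$. Finally let $p'\downarrow0$. ∎

**Proposition 4.** *Assume (F) and (G). Let $a,c$ be stable along $X$, and let $c$ be equicontinuous along every $Y\in\mathcal V(X)$. If the series in (1) converges absolutely a.s., then (1) holds.*

**Proof.** The difference between the two sides of (1) is the continuous adapted process

$$
R_t=U_t-U_0-\sum_{s\le t}\Delta U_s-\int_0^ta_s(X)\,ds-\frac12\int_0^tc_s(X):d[X]^c_s.
$$

Let $Q^c_t=t+\operatorname{tr}[X]^c_t$. Fix $\eta,T>0$ and put

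$$
\tau=T\wedge\inf\{t:|R_t|>2\eta Q^c_t\},\qquad\alpha=a_{\tau+}(X),\qquad\Gamma=c_{\tau+}(X).
$$

By stability and Lemma 1(a), for every $p>0$ there is $r>0$ such that Lemma 3 applies with $\lambda=\eta$. So a.s. (6) holds on some interval $[\tau,\tau+\delta)$.

On the interior of that interval, $U$ has finite variation, and the measure $dU-\alpha\,dt-\frac12\Gamma:d[X]$ is dominated in absolute value by $\eta\,dQ$. Removing the atoms from both measures gives

$$
\big|dR+(a(X)-\alpha)\,dt+\tfrac12(c(X)-\Gamma):d[X]^c\big|\le\eta\,dQ^c.
$$

After decreasing the random $\delta$, we have $|a(X)-\alpha|\le\eta$ and $|c(X)-\Gamma|\le\eta$ on $(\tau,\tau+\delta)$. Hence $|dR|\le2\eta\,dQ^c$ there.

By continuity, $|R_\tau|\le2\eta Q^c_\tau$. Therefore $|R|\le2\eta Q^c$ on $[0,\tau+\delta)$, which forces $\tau=T$ a.s. Since $\eta$ and $T$ are arbitrary, $R=0$. ∎

## 5. Proof of Theorem A

Condition (F) is assumed, and the series in (1) vanishes. By Proposition 4, it remains to verify (G) for $H=b_-(X)$.

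For $t\in(t_{k-1},t_k]$, condition (D) gives

$$
|H^n_t-b_{t_k}(X^n)|\le|\xi_k|\sup_{|y|\le|\xi_k|}|c^n_k(y)|.
$$

If $t\in W_n(\tau,\delta)$ and $|\pi_n|\le\delta$, then $t_k\in W_n(\tau,2\delta)$. Also $\max_k|\xi_k|\to0$ on compacts. By Lemma 1(a) and (2) for $c$, the supremum of the right side over these $t$ is negligible. By stability of $b$, the same holds for the distances of $b_{t_k}(X^n)$ and of $H_t$ from $b_{\tau+}(X)$. Thus, for every bounded stopping time $\tau$,

$$
\sup_{t\in W_n(\tau,\delta)}|H^n_t-H_t|\quad\text{is negligible}.\tag{7}
$$

Let $C$ be continuous, adapted and increasing, with $C_0=0$. Replacing $C_t$ by $C_t+t$, we may assume that its inverse $(\tau_u)$ consists of bounded stopping times with $0<\tau_v-\tau_u\le v-u$ for $u<v$. Put

$$
g(v)=\limsup_nE\big[|H^n_{\tau_v}-H_{\tau_v}|\wedge1\big].
$$

For $u<v\le u+\delta$, we have $P(\tau_v\in W_n(\tau_u,\delta))\to1$. So (7) gives $\lim_{v\downarrow u}g(v)=0$ for every $u\ge0$. For $\varepsilon>0$, each point of $\{g>\varepsilon\}$ is therefore isolated from the right. Hence $g=0$ outside a countable set. By dominated convergence,

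$$
E\int_0^{\tau_u}(|H^n-H|\wedge1)\,dC=\int_0^uE\big[|H^n_{\tau_v}-H_{\tau_v}|\wedge1\big]\,dv\longrightarrow0.
$$

Since $\tau_u\to\infty$, Lemma 2 applies to $K^n=(H^n-H)1_{\{|H^n-H|\le1\}}$. Together with (7), this proves (G). ∎

## 6. Proofs of Theorems B and C

Assume (S). The idea is that convergence of $F$ along $X$ with one added jump, or along $X$ stopped, forces the derivatives to converge.

By (D), $F(Y^n)$ is right-continuous. Stability therefore gives $F_{\lceil\sigma\rceil_n}(Y^n)\to F_\sigma(Y)$ in probability, for every semimartingale $Y$ and every bounded stopping time $\sigma$. In particular, (F) holds for every semimartingale.

For $\sigma>0$, define the index $\kappa$ by $t_\kappa=\lceil\sigma\rceil_n$, and put $e_n=\xi_\kappa-\Delta X_\sigma$. Then $e_n\to0$ a.s. Taking $Y=X+(y-\Delta X_\sigma)1_{[\sigma,\infty)}$ gives, for each $y\in\mathbb R^d$,

$$
F^n_\kappa(y+e_n)\longrightarrow\Phi(y):=F_\sigma(X_{\wedge\sigma-}\oplus_\sigma y)\quad\text{in probability}.\tag{8}
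$$

Note that $\nabla\Phi(0)=H_\sigma$.

**Lemma 5.** *If (S) holds, and (3) holds for $G=c$ and every bounded stopping time $\tau$, then (G) holds.*

**Proof.** Fix $\tau$ and $p$. Given $r>0$, call $k$ *good* if

$$
|F^n_k(y)-F^n_k(0)|\le1\quad\text{and}\quad|c^n_k(y)|\le1/r\qquad\text{for all }|y|\le r.
$$

This is an $\mathcal F_{t_{k-1}}$-measurable event. By (3) and Lemma 1(a) for $F$, we can fix $r$ so that, for large $n$, with probability at least $1-p$, every $k$ with $t_k\in W_n(\tau,r)$ is good.

Let $K^n=H^n-H$ on good cells, and $K^n=0$ elsewhere. For good $k$, Taylor's formula gives $|b^n_k(0)|\le1/r+1/2$. Hence $K^n$ is predictable and $|K^n|\le1/r+1/2+|H|$.

Let $\sigma>0$ be a bounded stopping time, $v$ a unit vector, and $0<h<r$. On $\{|e_n|+h\le r\}$,

$$
|v\cdot K^n_\sigma|\le\frac{h+|e_n|}{r}+\left|\frac{F^n_\kappa(e_n+hv)-F^n_\kappa(e_n)}h-v\cdot H_\sigma\right|.
$$

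Let $n\to\infty$ using (8), and then let $h\downarrow0$. This shows that $K^n_\sigma\to0$ in probability.

For $C$ as in Lemma 2 and $u,T>0$, put $\sigma_u=T\wedge\inf\{t:C_t\ge u\}$. This is a strictly positive bounded stopping time, and

$$
\int_0^T(|K^n|\wedge1)\,dC=\int_0^{C_T}(|K^n_{\sigma_u}|\wedge1)\,du.
$$

If the upper limit $C_T$ is replaced by any constant, the expectation of the right side tends to $0$. So the integral tends to $0$ in probability. Lemma 2 now gives (G) with $\delta=r$. ∎

**Proof of Theorem B.** Fix a bounded stopping time $\tau$. We verify (2) for $c$ and for $a$.

*The Hessian.* Fix a unit vector $v$ and $\eta,p>0$. Make three choices in turn.

1. By Lemma 1(a), choose $r$ so that, for large $n$, $\sup_{I_n(\tau,r)}|c^n_k(y)-\bar c^n(\tau)|\le\eta$ with probability at least $1-p$.
2. Choose $u\in(0,r)$ so that $\sigma=\tau+u$ satisfies $\Delta X_\sigma=0$ a.s. and $P(|c_\sigma(X)-c_{\tau+}(X)|>\eta)\le p$. The first requirement excludes only countably many $u$.
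3. Choose $h\in(0,r)$ so that $J=h^{-2}\big(\Phi(hv)+\Phi(-hv)-2\Phi(0)\big)$ is within $\eta$ of $v^\top c_\sigma(X)v$ with probability at least $1-p$.

Let $J_n$ be the same second difference of $F^n_\kappa(\cdot+e_n)$. By (8), $J_n\to J$ in probability. Also, $J_n$ is a weighted average of $v^\top c^n_\kappa(e_n+\theta hv)v$ over $|\theta|\le1$. With probability tending to one, all the pairs $(\kappa,e_n+\theta hv)$ lie in $I_n(\tau,r)$. Consequently

$$
\limsup_nP\big(|v^\top(\bar c^n(\tau)-c_{\tau+}(X))v|>4\eta\big)\le3p.
$$

Both matrices are symmetric, so (2) holds for $c$.

*The horizontal derivative.* Let $s<t$ belong to $\Pi$, and let $Y=X_{\wedge s}$. For large $n$, we have $Y^n=(X^n)_{\wedge s}$. Hence $\bar a^n(s)=a_{m_n(s)}(Y^n)$ and

$$
\frac{F_t(Y^n)-F_s(Y^n)}{t-s}=\frac1{t-s}\int_s^ta_u(Y^n)\,du.
$$

Let $n\to\infty$ and then $t\downarrow s$. The left side tends to $a_s(X)$ in probability. By equicontinuity along $Y$, the distance of the right side from $\bar a^n(s)$ is negligible. Thus $\bar a^n(s)\to a_s(X)$ in probability for every $s\in\Pi$.

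Now let $\sigma_l$ be the first point of $\pi_l$ strictly after $\tau$. It takes finitely many values in $\Pi$, so $\bar a^n(\sigma_l)\to a_{\sigma_l}(X)$ in probability. For $n\ge l$, both $m_n(\tau)$ and $m_n(\sigma_l)$ lie in $W_n(\tau,2|\pi_l|)$. Moreover, $a_{\sigma_l}(X)\to a_{\tau+}(X)$ as $l\to\infty$. Equicontinuity along $X$ now gives (2) for $a$.

So $a$ and $c$ are stable along $X$. Lemma 1(a) and (2) give (3) for $c$, and Lemma 5 gives (G). Proposition 4 finishes the proof. ∎

**Proof of Theorem C.** Lemmas 1(b) and 5 give (G). The process $U$ is a semimartingale. Fix $T$ and put $\tau=T\wedge\inf\{t:[U]^c_t>0\}$.

For every $p>0$, Lemma 3 applies with $\alpha=0$, $\Gamma=0$ and $\lambda=1/r$ for some small $r$. So a.s. $U$ has finite variation on some interval $[\tau,\tau+\delta)$.

Along a subsequence of the partitions, $[U]$ is a.s. the limit of the sums of squared increments at all times in $\Pi$. On an interval where the path has finite variation, this limit is the sum of the squared jumps. Thus $[U]^c$ is constant on $[\tau,\tau+\delta)$, which forces $\tau=T$. Hence $[U]^c=0$, so $U$ has no continuous martingale part. ∎

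## 7. Comparison with Oberhauser's theorem

**Theorem A contains it.** Let $F$ belong to the class $C^{1,2}$ of [12], so that (O1)–(O3) hold. The vertical part of (D) holds because $c$ is vertically continuous. In [12], $a$ is a Riemann integrable right derivative of a continuous function, which gives the horizontal part.

Let $Y$ be any continuous semimartingale. Its law is a semimartingale law by Stricker's theorem [13], so (O1) and (O2) apply to it.

Since $F(Y^n)$ is right-continuous, (O1) gives $F(Y^n)\to F(Y)$ ucp. Since

$$
a_t(Y^n)=\lim_{h\downarrow0}\frac1h\int_t^{t+h}a_{s-}(Y^n)\,ds,
$$

(O2) gives $a(Y^n)\to a_+(Y)$ ucp.

For $G=b,c$, condition (O3) provides a modulus $\rho$ such that

$$
|G_t(x\oplus_ty)-G_t(x)|\le\rho(|y|),\qquad |G_{s+h}(x_{\wedge s})-G_s(x)|\le\rho\big(h+\sup|\Delta x|\big),
$$

uniformly for bounded times, paths and perturbations. Let $j_n$ be the size of the largest jump of $Y^n$ on $[0,T]$. Then

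$$
\sup_{0<t\le T}|G_t(Y^n)-G_{t-}(Y^n)|\le2\rho(|\pi_n|+j_n)\to0\quad\text{a.s.}
$$

Together with (O2), this shows that $b$ and $c$ are stable along $Y$. All hypotheses of Theorem A follow.

**The inclusion is strict.** Use dyadic partitions. Consider the equation $dZ=g(Z_-)\,dY$, $Z_0=z_0$, with $g$ Lipschitz. We use two published facts.

- There is one map $\Psi$ on càdlàg paths such that $\Psi(Y)$ solves the equation for every semimartingale $Y$ (Bichteler [1], Karandikar [10]).
- The error of the Euler scheme at the grid points tends to $0$ uniformly on compacts in probability [9, Theorem 3.1].

For $t>0$, let $Z^-_t(x)$ be the limit of $\Psi(x_{\wedge q})(q)$ as rational $q<t$ increase to $t$, and $0$ if this limit does not exist. Put $Z^-_0=z_0$ and $Z_t=Z^-_t+g(Z^-_t)\Delta x_t$. Along each semimartingale, $Z$ is the solution and $Z^-$ is its left limit.

For $t\in W_n(\tau,\delta)$, both $Z_t(Y^n)$ and $Z^-_t(Y^n)$ are values of the Euler scheme at grid points in $[\tau,\tau+\delta]$. So both functionals are stable along every semimartingale.

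Let $f\in C^{1,2}$ and $F_t=f(t,Z_t)$. Then $b_0=c_0=0$, and for $t>0$,

$$
a_t=\partial_tf(t,Z_t),\qquad b_t=g(Z^-_t)^\top\nabla f(t,Z_t),\qquad c_t=g(Z^-_t)^\top\nabla^2f(t,Z_t)\,g(Z^-_t).
$$

These are continuous functions of stable functionals, so they are stable. The terms of the jump series are locally $O(|\Delta X_s|^2)$. Thus Theorems A and B apply to every such $F$.

This class contains the Lévy area and all iterated Itô integrals. For $d=1$ it contains $F=[x]^2$, because $[X]=(X-X_0)^2-2\int(X_--X_0)\,dX$. On step paths, this functional has $b_t=4[x]_t\,\Delta x_t$. Since $[x]_t$ is unbounded over step paths bounded by $1$, it violates (O3).

## 8. Sharpness

Take $d=1$ and dyadic partitions. Let $X$ be a Brownian motion, except in Example 2.

**Example 1: the approximation hypothesis on $F$ is needed in A and B.** Let $N_t(x)$ be the Lebesgue measure of the set of $s\le t$ such that $x$ is constant on no neighbourhood of $s$. All Dupire derivatives of $N$ vanish identically. But $N_t(X)=t$, so (1) fails.

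**Example 2: the hypothesis on $a(X^n)$ is needed in A and B.** Put

$$
M_u(x)=\sup_{s\le u}x(s)^+,\qquad F_t(x)=\sup_{u\le t}\big(u-M_u(x)\big)^+.
$$

The function $u-M_u$ jumps only downwards. So $F$ is continuous in time and does not depend on $x(t)$, and $b=c=0$. Since $F_u(x_{\wedge t})=\max(F_t(x),u-M_t(x))$ for $u\ge t$, we have $a_t=1_{\{F_t=t-M_t\}}$.

For every càdlàg $x$, we have $M_u(x^n)\le M_u(x)$, with convergence for $u\in\Pi$. By monotonicity of $M$, it follows that $F(x^n)\to F(x)$ locally uniformly. So (S) holds. For $X_t=t$, we get $F(X)=0$ and $a(X)=1$, and (1) fails.

**Example 3: the hypothesis on $c$ is needed in B and C.** Let $P_q(t,x)=\sum_{s\le t}(\Delta x_s)^q$. Put $F=P_5/P_4$ if $0<P_4<\infty$, and $F=0$ otherwise. Then $a=0$. As a function of the last jump $y$, the functional is $(u+y^5)/(v+y^4)$ with $v>0$, or $y$, or $0$. So it is vertically smooth everywhere.

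For $q=4,5$ and any semimartingale $Y$,

$$
\max_{t_k\le T}|P_q(t_k,Y^n)-P_q(t_k,Y)|\to0\quad\text{in probability}.
$$

Indeed, the finitely many jumps larger than $\varepsilon$ are recovered in the limit. For large $n$, the remaining terms are bounded by $(2\varepsilon)^{q-2}$ times sums of squares that are bounded in probability.

Since $u/v$ extends continuously to $\{|u|\le v^{5/4}\}$, condition (S) holds. For Brownian motion, $F(X)=c(X)=0$ and $H=1$. The conclusions of Theorems B and C both fail.

**Example 4: the hypothesis on $b$ is needed in A.** Multiply the functional of Example 3 by $1_{\{N_t>0\}}$. Now $F,a,c$ vanish on all step paths and all continuous paths, while $b_t(X)=1$ for $t>0$. Again (1) fails.

**Example 5: the laws dominated by Wiener measure do not suffice.** Let $\varphi:\mathbb R\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Let $h_s(x)$ be the largest $h\in[0,s]$ such that $x$ is constant on $[s-h,s)$. Put

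$$
F_t(x)=N_t(x)+\sum_{s\le t,\ h_s>0}h_s\,\varphi\big(\Delta x_s/h_s^2\big).
$$

The intervals attached to distinct jump times are disjoint, so the sum is at most $t$. The functional is vertically smooth, and $a=0$. Along Brownian motion, $F_t(X)=t$ and $b(X)=c(X)=0$. So (1) fails.

Let $h=2^{-n}$. With probability at least $1-Th^{1/2}$, all increments on $[0,T]$ satisfy $|\xi_k|>h^2$. On this event, $|F_t(X^n)-t|\le h$ and $b_t(X^n)=c_t(X^n)=0$ for $t\le T$.

Hence $F,a,b,c$ all converge ucp under Wiener measure, and therefore under every law absolutely continuous with respect to it. So hypothesis 3 of Theorem A cannot be dropped, and it cannot be restricted to perturbations with such laws.

## References

1. K. Bichteler, Stochastic integration and $L^p$-theory of semimartingales, *Ann. Probab.* 9 (1981).
2. B. Bouchard, G. Loeper, X. Tan, A $\mathbb C^{0,1}$-functional Itô's formula and its applications in mathematical finance, arXiv:2101.03759.
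3. B. Bouchard, M. Vallet, Itô–Dupire's formula for $\mathbb C^{0,1}$-functionals of càdlàg weak Dirichlet processes, arXiv:2110.03406.
4. H. Chiu, R. Cont, Causal functional calculus, *Trans. London Math. Soc.* 9 (2022); arXiv:1912.07951.
5. R. Cont, D.-A. Fournié, Change of variable formulas for non-anticipative functionals on path space, *J. Funct. Anal.* 259 (2010), 1043–1072.
6. C. Cuchiero, X. Guo, F. Primavera, Functional Itô-formula and Taylor expansions for non-anticipative maps of càdlàg rough paths, arXiv:2504.06164.
7. B. Dupire, Functional Itô calculus (2009), *Quant. Finance* 19 (2019).
8. C. Houdré, J. Víquez, Derivatives along a curve and the functional stochastic calculus, arXiv:2604.10705.
9. J. Jacod, P. Protter, Asymptotic error distributions for the Euler method for stochastic differential equations, *Ann. Probab.* 26 (1998), 267–307.
10. R. L. Karandikar, On pathwise stochastic integration, *Stochastic Process. Appl.* 57 (1995), 11–18.
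11. S. Levental, M. Schroder, S. Sinha, A simple proof of functional Itô's lemma for semimartingales with an application, *Statist. Probab. Lett.* 83 (2013).
12. H. Oberhauser, An extension of the functional Itô formula under a family of non-dominated measures, arXiv:1212.1414.
13. P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
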